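\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ct}{C_{\mathrm{tot}}}
\newcommand{\Ci}{C_{\mathrm{ind}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Capacity of Symmetric Private Information Retrieval with a Dishonest User}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study information leakage in private information retrieval (PIR) when the user may deviate from the protocol and send arbitrary queries. Symmetric PIR was originally defined to withstand such a user, but its known capacity formulas assume an honest one. We determine the one-round capacity with a dishonest user for every number of messages, databases, and colluding databases, under both total and individual leakage. With at least three messages, no collusion, and zero total leakage, the capacity is one third for two databases, two fifths for three, and one half for four or more. We also find the entire tradeoff between download cost and leakage in the limit of many databases. Finally, when fewer than one fifth of the databases collude, we achieve the capacity with queries of length quasi-polylogarithmic in the number of messages. This determines the total communication cost to first order for all but very short messages.
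\end{abstract}

\section{Introduction}
In \emph{private information retrieval} (PIR) \cite{CGKS}, $N$ databases hold the same $K$ messages, and a user wants one of them while hiding its index from any $T$ colluding databases. In \emph{symmetric} PIR (SPIR) \cite{GIKM}, a distributed form of oblivious transfer, the user must also learn nothing about the other messages. The capacity, i.e., the best ratio of message length to download cost, is $1-1/N$ for SPIR with $T=1$ \cite{SJ} and $1-T/N$ in general \cite{WS}. Guo, Zhou, and Tian \cite{GZT} relaxed the security requirement. They distinguished total from individual leakage, and found the optimal download cost under each when $T=1$.

These results bound the leakage to a user who draws its queries from the prescribed distribution. However, the user is the party against whom the messages are being protected, and no database can tell whether its query is consistent with the others. As we show in Section~\ref{sec-existing}, the standard capacity-achieving code leaks the maximum possible amount to a user who cheats. Gertner, Ishai, Kushilevitz, and Malkin \cite{GIKM} treated such \emph{dishonest} users when they introduced SPIR, and gave protocols with communication $O(K^{1/(2N-1)})$ for one-bit messages. Ball, Podolskii, and Prior \cite{BPP} recently reduced this to $2^{O((\log\log K)^2)}$ with two databases. To our knowledge, the capacity in this original model has not been determined.

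The main result of this work is that capacity, for all $(K,N,T)$. It is roughly half of the capacity with an honest user, and it never exceeds $1/2$. When $N-T\ge3$, the bottleneck is an attack that divides the databases between two messages. When $N-T\le2$, an attack that chains three retrievals gives a stronger bound. A single family of linear codes meets both bounds with zero leakage. We also obtain the dishonest-user versions of the two tradeoff curves of \cite{GZT} as $N\to\infty$. For $N>5T$, we show that the capacity remains achievable when the upload is counted, even for messages far shorter than $K$.

Several of our tools have antecedents. Recombining honest queries is the source of the impossibility results for one-round distributed oblivious transfer \cite{NP,NNPV,BDDS}. Tracking the overlap of noise along a path was used for conditional disclosure of secrets in \cite{LS}. Encoding messages so that a mixture of them reveals nothing goes back to \cite{BCS}, and masking answers by random multiples of validity tests to \cite{GIKM}. Our queries are replicated secret shares \cite{ISN}, which were used to obtain high download rates in \cite{FIKW}. The main new step is a sharing of the index for which any cheating that involves only two messages is a plain division of the databases. Byzantine SPIR \cite{WS,NAU} is a different problem, in which databases misbehave and the user is honest.

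Section~\ref{sec-prelim} gives the model, and Section~\ref{sec-main} states the results. Sections~\ref{sec-total}--\ref{sec-upload} and the appendices contain the proofs. Section~\ref{sec-conclusion} concludes.

\section{Preliminaries}\label{sec-prelim}
\subsection{Problem Statement}
Let $K\ge2$ and $1\le T<N$, and write $[1:N]=\{1,\dots,N\}$. The messages $W_{1:K}$ are independent and uniform on $\{0,1\}^L$, and $W_{\bar k}$ denotes all of them except $W_k$. Every database stores $W_{1:K}$ and a common key $S$, which is independent of the messages and unknown to the user. Database $n$ has a finite query alphabet $\cQ_n$, and it answers each $q_n\in\cQ_n$ with
\begin{equation}
A_n^{(q_n)}=\varphi_n(q_n,W_{1:K},S)\in\{0,1\}^{\ell_n}.
\end{equation}
There is one round of communication. The lengths $\ell_n$ are fixed, but they may be unequal or zero. We write $\ell(B)=\sum_{n\in B}\ell_n$. The download cost is $D=\ell([1:N])$, and the rate is $L/D$.

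An honest user who wants $W_k$ draws queries $Q^{[k]}_{1:N}$ independently of $(W_{1:K},S)$ and must recover $W_k$ without error. Let $\cI$ be the family of $T$-subsets of $[1:N]$. Privacy requires
\begin{equation}
Q_I^{[k]}\sim Q_I^{[k']},\qquad I\in\cI,\ k,k'\in[1:K].\label{eq-privacy}
\end{equation}
A tuple $q=q_{1:N}$ in the support of $Q_{1:N}^{[k]}$ is called \emph{honest for $k$}. Its answers $A^{(q)}=(A_n^{(q_n)})_{n=1}^N$ determine $W_k$.

A dishonest user may send any $q\in\cQ_1\times\dots\times\cQ_N$. It is entitled to one message, and anything more is leakage. The \emph{total leakage} is at most $s$ if every such $q$ satisfies
\begin{equation}
\min_k I(W_{\bar k};A^{(q)}\mid W_k)\le sL,\label{eq-total}
\end{equation}
and the \emph{individual leakage} is at most $w$ if every such $q$ satisfies
\begin{equation}
\min_k\max_{j\ne k}I(W_j;A^{(q)})\le wL.\label{eq-ind}
\end{equation}
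The conditioning in \eqref{eq-total} makes no difference for a tuple that is honest for $k$. For other tuples it ensures that, for example, $W_1+W_2$ counts as leakage. In particular, $s=0$ means that for every $q$, the conditional distribution of the answers depends on only one message.

Let $\Ct(s)$ and $\Ci(w)$ be the suprema of the rates under \eqref{eq-total} and \eqref{eq-ind}, respectively. Define $\Lambda_j(X)=I(W_j;X\mid W_{\bar j})$. The chain rule and the independence of the messages give, for $j\neq k$,
\begin{gather}
I(W_j;X)\le\Lambda_j(X)\le I(W_{\bar k};X\mid W_k),\label{eq-basic1}\\
\sum_{i\ne k}I(W_i;X)\le I(W_{\bar k};X\mid W_k).\label{eq-basic2}
\end{gather}
Hence $\Ct(s)\le\Ci(s)$.

\subsection{Analysis of an Existing SPIR Code}\label{sec-existing}
Consider the optimal code for an honest user and $T=1$, in the form used in \cite{GZT}. Each message has symbols $W_{j,1},\dots,W_{j,N-1}$, and $W_{j,0}=0$. Database $n$ accepts any $y\in\mathbb{Z}_N^K$ whose entries sum to $n$, and returns $S+\sum_jW_{j,y_j}$.

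The zero query to database $N$ reveals $S$. The user can then obtain $W_{j,n}$ from each database $n<N$, choosing $j$ separately for each $n$. In this way it reads about half of each of two messages. If $K\ge3$, it can instead send $(n,n,-n,0,\dots,0)$ and obtain all the sums $W_{1,n}+W_{2,n}+W_{3,N-n}$. The total leakage of this code is therefore $s=1$.

\subsection{Replicated Queries and Linear Answers}\label{sec-tools}
In our main constructions, the user generates one \emph{piece} $r_I$ for each $I\in\cI$, and sends $(r_I)_{I\not\ni n}$ to database $n$. The coalition $I$ sees every piece except $r_I$. Thus \eqref{eq-privacy} holds if, for each $I$, the distribution of $(r_J)_{J\ne I}$ does not depend on $k$. A dishonest user may send different copies of a piece to different databases. We write $r_I^n$ for the copy held by database $n$.

Let $\F$ be a finite field of characteristic two, and let $\cC\subset\F^N$ be an MDS code of dimension $\kappa$. Put $V=\F^N/\cC$, write $[y]$ for the class of $y$, and identify $\cC^\perp$ with the dual of $V$. For $|E|\le\kappa$, the MDS property gives a linear map $\lambda_E:V\to\F^N$ that sends each class to a representative vanishing on $E$. This map is unique if $|E|=\kappa$. Unit vectors are denoted by $e_i$.

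For a fixed $q$, our answer vector $A\in\F^N$ will be a linear function of the messages plus independent noise that is uniform on a subspace. We denote the annihilator of that subspace by $\cU$. The conditional distribution of $A$ then depends on the messages only through the noise-free values $uA$, $u\in\cU$.

\section{Main Results}\label{sec-main}
Throughout the paper,
\begin{equation}
m\triangleq\left\lceil\frac{N-T}{2}\right\rceil .
\end{equation}

\subsection{Total Leakage}
\begin{theorem}\label{thm-total}
For $K\ge3$, the capacity of SPIR with a dishonest user is
\begin{equation}
\Ct(0)=\begin{cases}
\dfrac{2}{3T+3},&N=T+1,\\[2mm]
\dfrac{2}{2T+3},&N=T+2,\\[2mm]
\dfrac{m}{T+2m-1},&N\ge T+3.
\end{cases}
\end{equation}
Moreover, $\Ct(s)\to\Ct(0)$ as $s\to0$.
\end{theorem}
\begin{proof}See Section~\ref{sec-total}.\end{proof}

\begin{corollary}
For $T=1$ and $K\ge3$, the capacity is $1/3$ for $N=2$, $2/5$ for $N=3$, and $1/2$ for every $N\ge4$.
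\end{corollary}

\begin{remark}
With an honest user, each additional database raises the capacity, which tends to one. With a dishonest user and no collusion, nothing is gained beyond four databases.
\end{remark}

\subsection{Individual Leakage}
\begin{theorem}\label{thm-ind}
For all $K\ge2$ and $1\le T<N$,
\begin{equation}
\Ci(0)=\lim_{w\to0}\Ci(w)=\frac{m}{T+2m-1}.
\end{equation}
For $K=2$, the same statement holds for $\Ct$.
\end{theorem}
\begin{proof}See Section~\ref{sec-ind}.\end{proof}

\begin{remark}
For an honest user and $T=1$, the two notions of perfect security have equal capacities \cite{GZT}. For a dishonest user they differ exactly when $K\ge3$ and $N\le T+2$.
\end{remark}

\subsection{Tradeoff Between Download Cost and Leakage}
\begin{theorem}\label{thm-tradeoff}
Fix $K$, $T$, and $s,w\ge0$. Then
\begin{align}
\lim_{N\to\infty}\frac1{\Ct(s)}&=\max\Big\{1,\max_{2\le g\le K}\frac{g(g-1-s)}{(g-1)^2}\Big\},\label{eq-curve-s}\\
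\lim_{N\to\infty}\frac1{\Ci(w)}&=\max\{1,2(1-w)\},\label{eq-curve-w}
\end{align}
where $g$ ranges over integers. The right-hand sides are lower bounds on $D/L$ for every $N$.
\end{theorem}
\begin{proof}See Section~\ref{sec-tradeoff}.\end{proof}

\begin{remark}
Each curve in \cite{GZT} has one sloping segment, whereas \eqref{eq-curve-s} has $K-1$. The segment with index $g$ corresponds to a user who divides the databases among $g$ messages. The first runs from $(s,D/L)=(0,2)$ to $(2/5,6/5)$ when $K\geq3$, and the last ends at $(1-1/K,1)$.
\end{remark}

\subsection{Total Communication Cost}
The capacity ignores the upload. If the queries have length linear in $K$, this is justified only for $L\gg K$. The next theorem removes most of this restriction.

\begin{theorem}\label{thm-upload}
Fix $N>5T$. There is a constant $c=c(N,T)$ such that, for all $L$ and all sufficiently large $K$, some code with zero total leakage has upload plus download at most
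\begin{equation}
\frac{T+2m-1}{m}\,L+2^{(\log\log K)^{c}}
\end{equation}
bits. The first term is a lower bound for every code with zero total leakage.
\end{theorem}
\begin{proof}See Section~\ref{sec-upload}.\end{proof}

For example, six non-colluding databases can perform 1-out-of-$K$ oblivious transfer with $2L+2^{(\log\log K)^{O(1)}}$ bits, and no number of databases can go below $2L$. Theorem~\ref{thm-upload} uses a result of \cite{BPP}, stated in Appendix~\ref{app-selector}. The other three theorems are proved from first principles.

\section{Proof of Theorem~\ref{thm-total}}\label{sec-total}
\subsection{Achievability}\label{sec-total-ach}
We construct a code of rate $m/N$ and zero total leakage for
\begin{equation}
N=T+2m-1,\qquad m\ge2,\quad K\ge2.\label{eq-basecase}
\end{equation}
The remaining cases reduce to this one.
\begin{itemize}
\item If $N-T\ge4$ is even, leave one database unused.
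\item If $N=T+2$, take the code for $2T+3$ virtual databases of which $2T$ may collude. Let one real database simulate one of them, and let each other real database simulate two. The rate is $2/(2T+3)$.
\item If $N=T+1$, take the code for $3T+3$ virtual databases of which $3T$ may collude. Let each real database simulate three. The rate is $2/(3T+3)$.
\end{itemize}
Any $T$ real databases hold a permitted virtual coalition, and every real query tuple is a virtual query tuple. Thus both privacy and security are preserved.

Assume \eqref{eq-basecase} and take $\kappa=T$, so that $\dim V=2m-1$. For $I\in\cI$, the classes $[e_n]$, $n\notin I$, form a basis of $V$. Its coordinate projections are
\begin{equation}
P_{I,n}x=(\lambda_Ix)_n[e_n],\qquad \sum_{n\notin I}P_{I,n}=\mathrm{id}_V .\label{eq-proj}
\end{equation}
We choose $\cC$ so that all binary relations among these projections come from \eqref{eq-proj}.

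\begin{lemma}\label{lem-code}
If $\F$ is large enough, there is an MDS code $\cC$ of dimension $T$ with the following property. Whenever $\epsilon_{I,n}\in\F_2$ and $\sum_I\sum_{n\notin I}\epsilon_{I,n}P_{I,n}=0$, the value $\epsilon_{I,n}$ depends only on $I$.
\end{lemma}
\begin{proof}See Appendix~\ref{app-code}.\end{proof}

\emph{Queries.} Choose a prime $p\ge\max\{K,|\cI|\}$, and let $\Omega=[1:K]\times\F_p$. A point $v=(j,y)$ stands for a copy of message $j(v)=j$. Give each $I\in\cI$ its own slope $\sigma_I\in\F_p$. The \emph{$I$-lines}
\[
\{(j,y+\sigma_Ij):j\in[1:K]\},\qquad y\in\F_p,
\]
partition $\Omega$, and each contains one copy of every message. Two distinct points lie on a common $I$-line for at most one $I$.

Let $H_I\subset\F_2^\Omega$ consist of the vectors with even weight on every $I$-line. Two slopes $\sigma\ne\sigma'$ connect $(1,y)$ to $(1,y+\sigma-\sigma')$, so the lines connect all of $\Omega$. Hence $\sum_IH_I$ is the space of all vectors of even weight. Fix $I_0\in\cI$ and $v_0\in\Omega$. The alphabet of the piece $r_I$ is $\cR_I=H_I$ for $I\ne I_0$, and $\cR_{I_0}=e_{v_0}+H_{I_0}$.

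To retrieve $W_k$, the user picks a uniform copy $v^*$ of message $k$. It then picks $(r_I)_I$ uniformly from $\prod_I\cR_I$ subject to
\begin{equation}
\sum_Ir_I=e_{v^*}.
\end{equation}
Given $v^*$, the view $(r_J)_{J\ne I}$ of coalition $I$ is uniform subject to $\sum_{J\ne I}r_J\in e_{v^*}+\cR_I$. This condition depends only on the $I$-line through $v^*$. That line is uniform for every $k$, so privacy holds.

\emph{Answers.} Let $W_j\in\F^m$. For each $v\in\Omega$, we choose below a linear map $Z_v:\F^{m-1}\to V$. We then choose an injective linear map $G_v:\F^m\to V$ whose image meets that of $Z_v$ only at zero. The key consists of independent uniform elements $S_v\in\F^{m-1}$ and $R\in\cC$. Define
\begin{align}
X_v&=G_vW_{j(v)}+Z_vS_v,\\
A_n&=R_n+\sum_{I\not\ni n}\sum_{v\in\Omega}r_I^n(v)\,(\lambda_IX_v)_n .
\end{align}
For any query tuple, $A$ is a uniform representative of the class
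\begin{equation}
[A]=\sum_vM_vX_v,\qquad M_v\triangleq\sum_I\sum_{n\notin I}r_I^n(v)P_{I,n}.\label{eq-M}
\end{equation}
The parities of the alphabets $\cR_I$ ensure that
\begin{equation}
\sum_vM_v=\mathrm{id}_V.\label{eq-sumM}
\end{equation}
An honest user obtains $[A]=X_{v^*}$ and hence $W_k$. The rate is $m/N$.

\emph{Security.} The next lemma is the reason for using the lines and the special code $\cC$.

\begin{lemma}\label{lem-two}
If exactly two of the operators $M_v$ are nonzero, then one of those two has rank at most $m-1$.
\end{lemma}
\begin{proof}
Let them be $M_a$ and $M_b$. For $v\notin\{a,b\}$, Lemma~\ref{lem-code} shows that $r_I^n(v)$ does not depend on $n$. The difference of two copies of $r_I$ is thus a vector of $H_I$ supported on $\{a,b\}$. It can be nonzero only if $a$ and $b$ share an $I$-line, which happens for at most one $I$.

Consequently, there is an $I^*$ such that all copies of $r_I$ agree for every $I\ne I^*$. By \eqref{eq-proj}, each such $I$ contributes $0$ or $\mathrm{id}_V$ to $M_a$. It follows that $M_a$ is the sum of some of the projections $P_{I^*,n}$. By \eqref{eq-sumM}, $M_b$ is the sum of the others. The two ranks add up to $2m-1$.
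\end{proof}

For $u\in\cC^\perp$, let $\Omega(u)=\{v:uM_v\ne0\}$. By \eqref{eq-M},
\[
\cU=\{u\in\cC^\perp:uM_vZ_v=0\text{ for all }v\}.
\]

\begin{lemma}\label{lem-pads}
If $\F$ is large enough, the maps $Z_v$ can be chosen so that $|\Omega(u)|\le1$ for every query tuple and every $u\in\cU$.
\end{lemma}
\begin{proof}
Put $f=|\F|$, choose the $Z_v$ independently and uniformly, and fix a query tuple. A fixed $u$ belongs to $\cU$ with probability $f^{-(m-1)|\Omega(u)|}$. We count nonzero vectors up to scalar multiples, so that a space of dimension $t$ contributes at most $2f^{t-1}$. There are three kinds of failure.
\begin{enumerate}
\item Some $u\in\cU$ has $|\Omega(u)|\ge3$. Since $m\ge2$, the probability is at most $2f^{2m-2}f^{-3(m-1)}\le2/f$.
\item Some $u\in\cU$ has $|\Omega(u)|=2$, and at least three operators are nonzero. Then $u$ lies in the left kernel of a nonzero $M_v$, which has dimension at most $2m-2$. The probability is at most $2|\Omega|f^{2m-3}f^{-2(m-1)}=2|\Omega|/f$.
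\item Some $u\in\cU$ has $|\Omega(u)|=2$, and exactly two operators are nonzero. Let $M_a$ be the one given by Lemma~\ref{lem-two}. Then $uM_a$ is a nonzero vector in a fixed space of dimension at most $m-1$, and it annihilates $Z_a$. The probability is at most $2f^{m-2}f^{-(m-1)}=2/f$.
\end{enumerate}
Neither $|\Omega|$ nor the number of query tuples depends on $f$. A union bound over the tuples finishes the proof.
\end{proof}

Fix these maps and any query tuple. If $u,u'\in\cU$ had $\Omega(u)=\{a\}$ and $\Omega(u')=\{b\}$ with $a\ne b$, then $\Omega(u+u')=\{a,b\}$, contrary to Lemma~\ref{lem-pads}. Hence there is a single $v$ such that $uA=uM_vG_vW_{j(v)}$ for all $u\in\cU$. The total leakage is zero.

\subsection{Converse}\label{sec-total-conv}
Order the databases so that $\ell_1\ge\dots\ge\ell_N$. By \eqref{eq-privacy}, any $T$ queries of an honest tuple can be \emph{completed} to a tuple that is honest for any prescribed index. This gives the first attack.

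\begin{lemma}\label{lem-split}
Let $2\le g\le K$, and partition $[T+1:N]$ into possibly empty sets $B_1,\dots,B_g$. There is a tuple $q$ with
\[
I(W_i;A^{(q)})\ge L-\sum_{j\ne i}\ell(B_j),\qquad i\in[1:g].
\]
\end{lemma}
\begin{proof}
Take tuples $q^1,\dots,q^g$ that agree on $[1:T]$, with $q^i$ honest for $i$. Let $q$ agree with $q^i$ on $[1:T]\cup B_i$ for every $i$. The answers to $q^i$ determine $W_i$, and at most $\sum_{j\ne i}\ell(B_j)$ of their bits are missing from $A^{(q)}$.
\end{proof}

Take $B_1=\{T+1,T+3,\dots\}$ and $B_2=\{T+2,T+4,\dots\}$. Then $|B_1|=m$ and $\ell(B_2)\le\ell(B_1)\le\ell_T+\ell(B_2)$. If the individual leakage is at most $w$, Lemma~\ref{lem-split} forces
\begin{equation}
\ell(B_1)\ge(1-w)L,\qquad \ell_{T+1}\ge(1-w)L/m.\label{eq-B1}
\end{equation}
Therefore
\begin{equation}
D\ge(T-1)\ell_{T+1}+2\ell(B_1)\ge\frac{T+2m-1}{m}(1-w)L.\label{eq-splitbound}
\end{equation}
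By \eqref{eq-basic1}, both bounds hold with $w=s$ when the total leakage is at most $s$. This proves the converse for $N\ge T+3$.

Now let $N\in\{T+1,T+2\}$, $K\ge3$, and $s<1/2$. Put $x=\ell_{T+2}$ if $N=T+2$, and $x=0$ otherwise. If $x\ge L/2$, then \eqref{eq-B1} gives
\begin{equation}
D\ge(T+1)(1-s)L+L/2,
\end{equation}
which is the required bound as $s\to0$. We may thus assume $x<L/2$.

By \eqref{eq-total} and \eqref{eq-basic1}, each tuple $q$ has $\Lambda_j(A^{(q)})>sL$ for at most one $j$. If $q$ is honest for $k$, that index is $k$. By completion, any $T$ answers $X$ of an honest tuple satisfy
\begin{equation}
\Lambda_j(X)\le sL\quad\text{for all }j.\label{eq-Tset}
\end{equation}
The next lemma says that an answer which helps to decode one message is partly predictable without knowing another.

\begin{lemma}\label{lem-predict}
In a tuple that is honest for $k$, let $U$ be the answer of database $n$, and let $X$ be some of the other answers. If $\Lambda_k(X)\le sL$ and $\Lambda_k(X,U)\ge L-y$, then for $j\ne k$,
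\[
H(U\mid X,W_{\bar j})\le\ell_n-L+y+2sL.
\]
\end{lemma}
\begin{proof}
Since $I(W_j;U\mid X,W_{\bar j})\le\Lambda_j(X,U)\le sL$,
\begin{align*}
H(U\mid X,W_{\bar j})&\le H(U\mid X,W_{1:K})+sL\\
&=H(U\mid X,W_{\bar k})-\Lambda_k(X,U)\\
&\qquad+\Lambda_k(X)+sL.
\end{align*}
Now use $H(U)\le\ell_n$ and the two hypotheses.
\end{proof}

Fix distinct $a,b\in[1:T+1]$. Start from a tuple that is honest for $1$. Complete its queries on $[1:T+1]\setminus\{a\}$ to a tuple that is honest for $2$. Complete the queries of the latter on $[1:T+1]\setminus\{b\}$ to a tuple that is honest for $3$. The answers have the form
\[
\begin{array}{c|cccc}
\text{index}&a&b&\text{rest of }[1:T+1]&T+2\\\hline
1&X_a&X_b&Y&Z\\
2&X_a'&X_b&Y&Z'\\
3&X_a'&X_b'&Y&Z''
\end{array}
\]
where the last column is empty if $N=T+1$. We first observe that
\begin{equation}
\Lambda_1(X_a,Y,Z)\le sL.\label{eq-light}
\end{equation}
For $N=T+1$, this is \eqref{eq-Tset}. For $N=T+2$, complete the queries of $(X_a,Y)$ to a tuple that is honest for $2$, and then replace its last query by that of $Z$. The resulting answers include $(X_a,Y,Z)$. They have $\Lambda_2\ge L-x>sL$, and hence $\Lambda_1\le sL$.

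The dishonest user requests $O=(X_a,X_b',Y,Z)$. The chain rule gives
\begin{align*}
\Lambda_1(O)\ge{}&\Lambda_1(X_a,X_b,Y,Z)-H(X_a'\mid X_b',Y,W_{\bar1})\\
&-H(X_b\mid X_a',Y,W_{\bar1}),\\
\Lambda_3(O)\ge{}&\Lambda_3(X_a',X_b',Y)-H(X_b\mid X_a,Y,Z,W_{\bar3})\\
&-H(X_a'\mid X_b,Y,W_{\bar3}).
\end{align*}
The leading terms are at least $L$ and $L-x$, respectively. Apply Lemma~\ref{lem-predict} to the four entropies. In rows $2$ and $3$ it applies with $y=x$, by \eqref{eq-Tset}. In row $1$ it applies with $y=0$, by \eqref{eq-light}. We obtain
\[
\min\{\Lambda_1(O),\Lambda_3(O)\}\ge3L-2x-\ell_a-\ell_b-4sL.
\]
The left side is at most $sL$, so $\ell_a+\ell_b\ge(3-5s)L-2x$. Averaging over the pairs $a,b$ and adding $x$ yields
\begin{equation}
D\ge\tfrac12(T+1)(3-5s)L-Tx.
\end{equation}
As $s\to0$, this gives $D/L\ge(3T+3)/2$ for $N=T+1$. For $N=T+2$ it gives $D/L\ge(2T+3)/2$, since $x<L/2$. The converse is proved.

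\section{Proof of Theorem~\ref{thm-ind}}\label{sec-ind}
The converse is \eqref{eq-splitbound}. For $N\ge T+3$, the code of Section~\ref{sec-total-ach} attains it. For $N\le T+2$, we need rate $1/(T+1)$, and we use only $T+1$ databases.

Let $L=1$. Let $\cQ_1$ consist of the vectors of odd weight in $\F_2^K$, and let the other alphabets consist of those of even weight. The honest queries are uniform subject to $\sum_nq_n=e_k$, so any $T$ of them are independent and uniform on their alphabets. Database $n$ returns $S_n+\sum_jq_n(j)W_j$, where the bits $S_n$ are uniform subject to $\sum_nS_n=0$.

For any tuple, the answers reveal exactly $\sum_jc_jW_j$, where $c=\sum_nq_n$ has odd weight. If the weight is one, this is a single message. Otherwise it is independent of each individual message. For $K=2$ the weight is always one, so the total leakage is zero as well.

\section{Proof of Theorem~\ref{thm-tradeoff}}\label{sec-tradeoff}
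\subsection{A Code with Local Checks}\label{sec-checks}
Call a function of $r=(r_I)_{I\in\cI}$ \emph{$d$-local} if it is a sum of $\F_2$-valued functions that each depend on at most $d$ pieces. A \emph{$d$-local selector} consists of a distribution of $r$ for each $k$, together with $d$-local functions $\gamma_1,\dots,\gamma_K$ and finitely many $d$-local checks $\chi_t$. Call $r$ \emph{valid} if every $\chi_t(r)=0$. We require the following.
\begin{enumerate}
\item When $r$ is drawn for index $k$, it is valid, and $\gamma_j(r)=1$ exactly when $j=k$.
\item For each $I$, the distribution of $(r_J)_{J\ne I}$ does not depend on $k$.
\item For every valid $r$, at most one $\gamma_j(r)$ is nonzero.
\end{enumerate}
For example, take $r_I\in\F_2^K$ uniform subject to $\sum_Ir_I=e_k$. Let $\gamma_j(r)=\sum_Ir_I(j)$, and use the checks $\gamma_i\gamma_j$ for $i\ne j$. This selector is $d$-local for every $d\ge2$.

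Given a selector, take an MDS code of dimension $\kappa$, where $dT\le\kappa<N$. Identify each message with an element of $V$. For $\cS\subseteq\cI$ with $|\cS|\le d$, let $E(\cS)=\bigcup_{I\in\cS}I$. Each database $n\notin E(\cS)$ holds a copy $r_\cS^n$ of $r_\cS=(r_I)_{I\in\cS}$. Write
\[
\gamma_j(r)=\sum_\cS\gamma_{j,\cS}(r_\cS),\qquad\chi_t(r)=\sum_\cS\chi_{t,\cS}(r_\cS).
\]
The key consists of the following independent elements: a uniform $S_t\in V$ for each check, and a uniform codeword $R_{\cS,\rho}\in\cC$ vanishing on $E(\cS)$ for each such $\cS$ and each value $\rho$ of $r_\cS$. The empty family $\cS$ is included. Define
\begin{align}
X_{\cS,\rho}&=\sum_j\gamma_{j,\cS}(\rho)W_j+\sum_t\chi_{t,\cS}(\rho)S_t,\\
A_n&=\sum_{\cS:\,n\notin E(\cS)}\big(\lambda_{E(\cS)}X_{\cS,r_\cS^n}+R_{\cS,r_\cS^n}\big)_n .
\end{align}
When all copies agree, $[A]=\sum_j\gamma_j(r)W_j+\sum_t\chi_t(r)S_t$. An honest user thus recovers $W_k$ at rate $1-\kappa/N$.

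Fix an arbitrary query tuple. An \emph{$\cS$-class} is the set of all databases outside $E(\cS)$ that hold a given value of $r_\cS$. A set of databases is \emph{consistent} if any two of them agree on the pieces they both hold. Let $u|_B$ denote $u$ with its entries outside $B$ set to zero, and let $\Sigma$ be the union of the supports of the vectors in $\cU$. The code has two properties.

\textbf{P1.} If $u\in\cU$ and $B$ is an $\cS$-class, then $u|_B$ annihilates every codeword that vanishes on $E(\cS)$. Indeed, $R_{\cS,\rho}$ appears only in the answers of its own class. Outside $E(\cS)$, these codewords form an MDS code of dimension $\kappa-|E(\cS)|$. Hence an $\cS$-class that meets $\Sigma$ contains more than $\kappa-|E(\cS)|$ elements of $\Sigma$. The case $\cS=\emptyset$ gives $\cU\subseteq\cC^\perp$.

\textbf{P2.} A consistent set $B$ with $|B|>T$ holds every piece, so it defines a unique $r$. Its answers are the same as when all databases hold $r$. Hence every $u\in\cC^\perp$ supported on $B$ satisfies
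\begin{equation}
uA=\sum_j\gamma_j(r)\,uW_j+\sum_t\chi_t(r)\,uS_t.\label{eq-P2}
\end{equation}

\subsection{Achievability}
The cases $s=0$ and $w=0$ follow from Theorems~\ref{thm-total} and~\ref{thm-ind}, so assume positive leakage. Fix $\beta>1$, and put $\zeta=1-1/\beta$, $\kappa=\lceil\zeta N\rceil$, and $d=\lceil2/\zeta\rceil$. Use the code above with the example selector. Then $D/L\to\beta$. For large $N$, we have $\kappa<N$ and $\kappa-dT\ge\max\{T,\zeta N/2\}$. By P1, for every $\cS$ with $|\cS|\le d$, at most $d$ classes meet $\Sigma$, and each does so in more than $T$ elements.

If $\Sigma$ is empty, nothing is revealed. Otherwise, start from $\cS=\emptyset$. Whenever two elements of $\Sigma$ in the same class disagree on a piece $r_I$, add $I$ to $\cS$. This removes at most $T$ databases from the classes, so each old class that met $\Sigma$ still does, and at least one splits. There are therefore always at least $|\cS|+1$ classes that meet $\Sigma$, and the process stops with $|\cS|<d$.

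We now have $\Sigma\subseteq E\cup B_1\cup\dots\cup B_h$, where $E=E(\cS)$, $h\le d$, and the $B_i$ are the nonempty intersections of the classes with $\Sigma$. They are disjoint and consistent. Let $r^{(i)}$ be the tuple of pieces defined by $B_i$, and put
\[
\cU'=\{u\in\cU:u|_E=0,\ u|_{B_i}\in\cC^\perp\text{ for all }i\}.
\]
By P1, each $u|_{B_i}$ already annihilates a subcode of codimension $|E|$. Hence $\cU'$ has codimension at most $c_0=dT(d+1)$ in $\cU$.

For $u\in\cU'$, the value $uA$ is noise-free, so \eqref{eq-P2} gives $\sum_i\chi_t(r^{(i)})\,u|_{B_i}=0$ for every $t$. The supports are disjoint, and thus $u|_{B_i}=0$ unless $r^{(i)}$ is valid. A valid $B_i$ reveals at most $\max\{0,|B_i|-\kappa\}$ symbols, all from a single message.

Consequently, the values $uA$, $u\in\cU$, are determined by $c_0$ field symbols together with $\delta_j$ linear functions of each $W_j$. If $g$ of the $\delta_j$ are positive, then $\sum_j\delta_j\le N-g\kappa$. In \eqref{eq-total} and \eqref{eq-ind}, choose $k$ with the largest $\delta_k$. If $g\le1$, at most $c_0$ symbols leak. Otherwise, the total and individual leakages are at most
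\[
c_0+(1-1/g)(N-g\kappa)\quad\text{and}\quad c_0+N/2-\kappa
\]
symbols, respectively. After division by $N-\kappa$, these tend to
\[
(g-1)\Big(1-\frac{g-1}{g}\beta\Big)\quad\text{and}\quad1-\frac\beta2 .
\]
If $\beta$ exceeds the right side of \eqref{eq-curve-s}, the first is less than $s$ for all $2\le g\le K$. If $\beta$ exceeds the right side of \eqref{eq-curve-w}, the second is less than $w$. This proves achievability.

\subsection{Converse}
Decoding requires $D\ge L$. Order the lengths as before, and assign databases $T+1,T+2,\dots$ cyclically to $B_1,\dots,B_g$. Then $\ell(B_j)\le\ell_T+\ell(B_i)$ for all $i,j$, which implies $\sum_{j\ne i}\ell(B_j)\le(g-1)D/g$. By Lemma~\ref{lem-split}, some tuple reveals at least $L-(g-1)D/g$ bits about each of $g$ messages. At least $g-1$ of these differ from any given $W_k$, so \eqref{eq-basic2} gives
\[
sL\ge(g-1)\Big(L-\frac{g-1}{g}D\Big).
\]
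This is the bound in \eqref{eq-curve-s}. Taking $g=2$ in the same attack gives $wL\ge L-D/2$, which is the bound in \eqref{eq-curve-w}.

\section{Proof of Theorem~\ref{thm-upload}}\label{sec-upload}
The lower bound is \eqref{eq-splitbound}. For the upper bound we need a selector with short pieces.

\begin{lemma}\label{lem-selector}
For fixed $N$ and $T$, there is a $3$-local selector whose pieces have length $2^{(\log\log K)^{O(1)}}$.
\end{lemma}
\begin{proof}See Appendix~\ref{app-selector}.\end{proof}

The hypothesis $N>5T$ gives $m\ge2T+1$. After discarding a database if necessary, assume $N=T+2m-1$. Use the code of Section~\ref{sec-checks} with this selector, with $d=3$, and with $\kappa=T+m-1\ge3T$. We can take $\cC$ to be a Reed--Solomon code over a field whose size depends only on $N$. The rate is $m/N$.

Fix any query tuple with $\cU\ne\{0\}$. By P1, every $\{I\}$-class that meets $\Sigma$ has at least $m$ elements. Only $2m-1$ databases lie outside $I$, so at most one $\{I\}$-class meets $\Sigma$. Thus $\Sigma$ is consistent, and $|\Sigma|>\kappa$. A nonzero $u\in\cU$ is a nonzero functional on $V$, and $uA$ is noise-free. By \eqref{eq-P2}, the tuple $r$ defined by $\Sigma$ must be valid. Hence all values $uA$, $u\in\cU$, depend on the same single message, and the total leakage is zero.

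For messages of $L$ bits, pad each to a whole number of blocks of $m$ symbols. Answer the same query on every block with an independent key. The space $\cU$ and the selected message depend only on the query, so the leakage remains zero. The download is $NL/m+O(1)$ bits, and Lemma~\ref{lem-selector} bounds the upload.

\section{Conclusion}\label{sec-conclusion}
We determined the capacity of one-round SPIR with a dishonest user for all $(K,N,T)$, under both total and individual security. We also found the two leakage tradeoffs in the limit of many databases, and the leading term of the total communication for $N>5T$. The exact tradeoff for positive leakage at finite $N$ remains open, as does the minimum amount of common randomness, which our codes do not attempt to optimize. Our converses assume fixed answer lengths and a single round. They do not address the expected download of variable-length codes or the effect of interaction.

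\appendices
\section{Proof of Lemma~\ref{lem-code}}\label{app-code}
Regard the entries of a $T\times N$ generator matrix of $\cC$ as indeterminates, and let $\Delta_J$ be its minor on the columns $J\in\cI$. Fix binary coefficients $\epsilon$ with $\epsilon_{I,a}\ne\epsilon_{I,b}$ for some $I$ and $a,b\notin I$. Put $M=\sum_{J,n}\epsilon_{J,n}P_{J,n}$. We find a nonzero polynomial that vanishes at every MDS generator matrix for which $M=0$.

Choose $i\in I$. For $J\ni i$ and $n\notin J$, write $J[n]=(J\setminus\{i\})\cup\{n\}$. By Cramer's rule, in which signs can be ignored, for $n\notin J$ we have
\[
(\lambda_J[e_i])_n=\begin{cases}\Delta_{J[n]}/\Delta_J,&i\in J,\\(e_i)_n,&i\notin J.\end{cases}
\]
Let $B=(I\setminus\{i\})\cup\{a,b\}$. Define $u_n=\Delta_{B\setminus\{n\}}$ for $n\in B$, and $u_n=0$ otherwise. Then $u\in\cC^\perp$, and
\[
\Psi_\epsilon\triangleq\Big(\prod_{J\in\cI}\Delta_J\Big)\sum_J\sum_{n\notin J}\epsilon_{J,n}u_n(\lambda_J[e_i])_n
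\]
is a polynomial over $\F_2$. The double sum equals $uM[e_i]$.

Over the algebraic closure of $\F_2$, there is a matrix whose only vanishing minor is $\Delta_I$. To build it, choose independent columns on $I\setminus\{i\}$, and let column $i$ be their sum, which is zero if $T=1$. Then add the other columns one at a time, each outside the span of every $T-1$ earlier columns.

At this matrix, every term of $\Psi_\epsilon$ with $J\ne I$ contains the factor $\Delta_I$ and vanishes. Since $u_a=\Delta_{I[b]}$ and $u_b=\Delta_{I[a]}$, what remains is
\[
(\epsilon_{I,a}+\epsilon_{I,b})\,\Delta_{I[a]}\Delta_{I[b]}\prod_{J\ne I}\Delta_J\ne0 .
\]
Thus $\Psi_\epsilon$ is a nonzero polynomial. There are finitely many choices of $\epsilon$. Over every sufficiently large $\F$, some matrix therefore makes all the $\Psi_\epsilon$ and all the $\Delta_J$ nonzero. It generates the required code.

\section{Proof of Lemma~\ref{lem-selector}}\label{app-selector}
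We use the three-server distributed point function over $\F_2$ of Ball, Podolskii, and Prior \cite[Theorem~30]{BPP}. For each $\nu$, it provides a randomized map from $x\in\{0,1\}^\nu$ to keys $z_1,z_2,z_3$ of length $2^{O((\log\nu)^3)}$, and $\F_2$-valued functions $f_1,f_2,f_3$. The distribution of each single key does not depend on $x$, and
\begin{equation}
\sum_{i=1}^3f_i(z_i,y)=\mathbf 1[x=y],\qquad y\in\{0,1\}^\nu.\label{eq-dpf}
\end{equation}
We compose it with itself by the player emulation method of Hirt and Maurer \cite{HM}; see also \cite{BIW} for related compositions of PIR schemes.

\emph{Claim.} For every $\cZ\subseteq\cI$ and every $\nu$, there is a randomized map from $x\in\{0,1\}^\nu$ to pieces $r$ of length $2^{(\log\nu)^{O(1)}}$, and there are $2$-local functions $\psi_y$, such that $\psi_y(r)=\mathbf 1[x=y]$ for all $y$. For each $I\in\cZ$, the distribution of $(r_J)_{J\ne I}$ does not depend on $x$.

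We use induction on $|\cZ|$. If $|\cZ|\le2$, choose distinct $I,J$ with $\cZ\subseteq\{I,J\}$. Let $r_I$ be uniform, let $r_J=x+r_I$, and leave the other pieces empty. Put $\psi_y(r)=\mathbf 1[r_I+r_J=y]$.

Otherwise, partition $\cZ$ into three nonempty parts $\cZ_1,\cZ_2,\cZ_3$. Generate keys $z_1,z_2,z_3$ for $x$. Encode each $z_i$ with independent randomness, using the claim for $\cZ\setminus\cZ_i$, and call the resulting functions $\psi^i_z$. Concatenate the three encodings piece by piece, and put
\[
\psi_y(r)=\sum_{i=1}^3\sum_zf_i(z,y)\,\psi^i_z(r).
\]
This function is $2$-local, and it is correct by \eqref{eq-dpf}. For $I\in\cZ_i$, the encodings of the other two keys reveal nothing once $r_I$ is removed. The remaining encoding depends on $x$ only through $z_i$, whose distribution does not depend on $x$. The depth of the recursion is bounded in terms of $N$ and $T$, so the length bound also holds. This proves the claim.

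Label the messages by distinct strings in $\{0,1\}^\nu$, where $\nu=\lceil\log_2K\rceil$. Encode the label of $k$ by the claim with $\cZ=\cI$, and let $\gamma_j=\psi_j$. Append to each piece a string $\tau_I\in\F_2^\nu$. These strings are drawn independently of the rest, uniformly subject to $\sum_I\tau_I=k$. Use the $3$-local checks
\[
\chi_{j,i}(r)=\gamma_j(r)\Big(j_i+\sum_I\tau_I(i)\Big),\quad j\in[1:K],\ i\in[1:\nu],
\]
where $j_i$ is bit $i$ of the label of $j$. Honest pieces pass all the checks, and removing any one piece hides $k$. If an arbitrary $r$ is valid and $\gamma_j(r)\ne0$, then $j=\sum_I\tau_I$. Hence at most one $\gamma_j(r)$ is nonzero, as required.

\end{document}
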